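\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the Ren--Wang curvature estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ren and Wang proved a global curvature estimate for $(n-1)$-convex
hypersurfaces of $\R^{n+1}$ satisfying $\sigma_{n-1}(\kappa)=f(X,\nu)$.
We give a short proof using the test function $\log H-N\ip{X}{\nu}$, where
$H$ is the mean curvature. The third-order terms then have a sign, by Euler's
identity and the Cauchy--Schwarz inequality. The argument works without change
for $\sigma_k$ whenever $2\le k\le n<2k$.
\end{abstract}

\maketitle

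\section{Introduction}

Let $M\subset\R^{n+1}$ be a closed hypersurface with position vector $X$, outer
unit normal $\nu$ and principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$.
It is \emph{$k$-convex} if $\kappa$ lies everywhere in the cone
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, where $\sigma_m$ is the $m$th
elementary symmetric polynomial. We consider the equation
\begin{equation}\label{eq}
\sigma_k(\kappa)=f(X,\nu),
\end{equation}
where $f$ is a positive $C^2$ function on a neighbourhood of
$\{(X,\nu(X)):X\in M\}$ in $\R^{n+1}\times\mathbb S^n$.

For $k=n-1$, Ren and Wang \cite[Theorem 2]{RW} bounded the curvature of
$k$-convex solutions in terms of $n$, $\|M\|_{C^1}$, $\inf f$ and
$\|f\|_{C^2}$. In their proof $M$ is star-shaped, and the $C^1$ bound enters in
the form
\begin{equation}\label{star}
|X|\le R,\qquad u:=\ip{X}{\nu}\ge u_0>0 .
\end{equation}

\begin{theorem}\label{main}
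Let $2\le k\le n<2k$; for example, let $k=n-1$ and $n\ge3$. Let $M$ be a closed
$k$-convex $C^4$ hypersurface satisfying \eqref{eq} and \eqref{star}. Then
\[
\max_{M}\,\max_i|\kappa_i|\le C\bigl(n,R,u_0,\inf f,\|f\|_{C^2}\bigr).
\]
\end{theorem}

The whole proof is in Sections \ref{alg} and \ref{geo}. Section \ref{comp}
contains complements that the proof does not use. It treats the classical case
$n=2$, $k=1$, and it removes star-shapedness, which the statement in \cite{RW}
does not mention. It also extends the proof to $n=2k$.

\subsection*{Previous proofs}
Guan, Ren and Wang \cite{GRW} proved the estimate for convex solutions and for
$k=2$; see also Spruck and Xiao \cite{SX}. We know of four proofs that cover
$k=n-1$.
\begin{itemize}
\item Ren and Wang \cite{RW} use the test function
$\log\log\sum e^{\kappa_i}-N\log u$. They compute the principal minors of an
auxiliary matrix by induction, and then carry out a long case analysis. They
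later treated $k=n-2$ in \cite{RW2}.
\item Lu and Tsai \cite{LT} gave the simplest proof so far. They work with
$\log\kappa_{\max}$ in the viscosity sense and separate two cases. If
$\kappa_{\min}$ is very negative, they prove a concavity inequality by a
determinant computation. Otherwise they invoke Lu's estimate for semi-convex
solutions \cite{Lu}, which rests on a second concavity inequality.
\item Yan \cite{Yan} obtained the range $n/2\le k<n$, and Yang \cite{Yang}
independently obtained $3\le k<n<2k$. Both use $\log\kappa_{\max}$ and divide
$\Gamma_k$ into two regions. Yan combines an optimal constrained concavity
estimate with G{\aa}rding-root coordinates. Yang combines an auxiliary
hyperbolic polynomial with a concavity inequality of Zhang.
\end{itemize}

\subsection*{What is new}
The statement of Theorem \ref{main} is thus known. What is new is the proof,
and the inequality on which it rests, Proposition \ref{key}. We estimate the
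mean curvature $H$ instead of $\kappa_{\max}$. Since $H$ is smooth, multiple
eigenvalues need no attention. Proposition \ref{key} holds on all of $\Gamma_k$
with no error term and no large parameter. So we never order the curvatures,
divide the cone into regions, or appeal to the convex or semi-convex case.

Apart from the basic formulas of hypersurface geometry, the proof of
Theorem~\ref{main} quotes only two textbook facts (see \cite{G},
\cite[\S1]{CNS}, \cite[\S2]{HS}):
\begin{equation}\label{cone}
\Gamma_k\text{ is an open convex cone};\qquad
\kappa\in\Gamma_k\ \Longrightarrow\ (\kappa|i)\in\Gamma_{k-1}\subset\R^{n-1}.
\end{equation}
Here $(\kappa|i)$ is $\kappa$ with its $i$th entry deleted.

Several ideas come from earlier work. For $k=n$, Proposition \ref{key} is a real
analogue of the Aubin--Yau inequality for the logarithm of the Laplacian
\cite{Yau}. For $k=2$ and $n=3,4$, inequalities of this kind are due to Qiu
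\cite{Q} and to Shankar and Yuan \cite{SY}. For $3\le k<n$ it is, to our
knowledge, new. Identity \eqref{split} below is a rearrangement of the
recursion by which Marcus--Lopes \cite{ML} and Huisken--Sinestrari \cite{HS}
proved that $\sigma_k/\sigma_{k-1}$ is concave. Our observation is that the
square in that concavity proof is just what is needed to control $\log H$. The
use of the support function with a large weight $N$ comes from \cite{GRW}.

\section{The algebraic inequality}\label{alg}

Let $1\le k\le n$. On $\Gamma_k\subset\R^n$ put
\[
H=\sigma_1,\qquad F=\sigma_k,\qquad
F_i=\frac{\partial F}{\partial\kappa_i}=\sigma_{k-1}(\kappa|i),\qquad
q_i=\frac F{F_i}.
\]
Now let $k\ge2$ and fix $i$. In this section, sums over $j$ run over $j\ne i$.
Put
\[
F_{ij}=\frac{\partial F_i}{\partial\kappa_j}=\sigma_{k-2}(\kappa|ij),\qquad
d_j=\frac{F_i}{F_{ij}},\qquad s=\sum_j\kappa_j,\qquad
w=\sum_j\frac{\kappa_j^2}{d_j}.
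\]
All these functions are positive by \eqref{cone}; for $w$, this follows from
$s>0$. Note that $F_i$ and $d_j$ are the functions $F$ and $q_j$ of the pair
$(n-1,k-1)$, evaluated at $(\kappa|i)$.

Euler's identity gives
\[
k\,\sigma_k(\kappa|i)=\sum_j\kappa_j\,\sigma_{k-1}(\kappa|ij)
=\sum_j\kappa_j(F_i-\kappa_jF_{ij})=F_i\,(s-w).
\]
Since $F=\kappa_iF_i+\sigma_k(\kappa|i)$, we get $q_i=\kappa_i+(s-w)/k$. As
$H=\kappa_i+s$, this says
\begin{equation}\label{split}
H=q_i+\frac{k-1}{k}\,s+\frac1k\,w .
\end{equation}

Fix $\xi\in\R^n$, and let primes denote derivatives along
$t\mapsto\kappa+t\xi$ at $t=0$. With $\eta_j=\xi_j-\kappa_jd_j'/d_j$, direct
differentiation gives
\begin{equation}\label{w}
w'=\sum_j\frac{\kappa_j(\xi_j+\eta_j)}{d_j},\qquad
w''=\sum_j\Bigl(\frac{2\eta_j^2}{d_j}-\frac{\kappa_j^2}{d_j^2}\,d_j''\Bigr),
\qquad q_i''=-\frac{w''}{k}.
\end{equation}
The last formula follows from \eqref{split}, because $H$ and $s$ are linear.

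The concavity statements in the next lemma are classical. We include the short
proof.

\begin{lemma}\label{conc}
For $1\le k\le n$, the functions $q_1,\dots,q_n$ and $\log F$ are concave on
$\Gamma_k$, and
\[
q_1+\dots+q_n\le\frac nk\,H .
\]
\end{lemma}

\begin{proof}
We prove concavity by induction on $k$. For $k=1$ we have $q_i=F=H$. For
$k\ge2$, the functions $d_j$ and $\log F_i$ are concave by induction. Then
$q_i''\le0$ by \eqref{w}, and so $\log F=\log q_i+\log F_i$ is concave too.

The function $q_1+\dots+q_n$ is symmetric and homogeneous of degree one, and it
equals $n^2/k$ at $(1,\dots,1)$. Its tangent plane at that point is therefore
$\frac nkH$. Being concave, it lies below this plane.
\end{proof}

\begin{proposition}\label{key}
Let $2\le k\le n<2k$. For every $\kappa\in\Gamma_k$, every $\xi\in\R^n$ and
every $i$,
\begin{equation}\label{keyineq}
\frac{F_i}{F}\,\frac{(H')^2}{H}\ \le\
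-(\log F)''+2\sum_{j\ne i}\frac{F_{ij}}{F}\,\xi_j^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $E=2\sum_j\xi_j^2/d_j$. Lemma \ref{conc} for the pair $(n-1,k-1)$ gives
$d_j''\le0$ and
\[
\sum_jd_j\le\frac{n-1}{k-1}\,s\le2s .
\]
Hence, by Cauchy--Schwarz and \eqref{w},
\[
\frac{(s')^2}{s}\le\frac{\sum_jd_j}{s}\sum_j\frac{\xi_j^2}{d_j}\le E,
\qquad
\frac{(w')^2}{w}\le\sum_j\frac{(\xi_j+\eta_j)^2}{d_j}
\le\sum_j\frac{2\xi_j^2+2\eta_j^2}{d_j}\le E+w'' .
\]
Now apply Cauchy--Schwarz to the three positive terms of \eqref{split}:
\begin{equation}\label{cs}
\frac{(H')^2}{H}
\le\frac{(q_i')^2}{q_i}+\frac{k-1}{k}\,\frac{(s')^2}{s}
+\frac1k\,\frac{(w')^2}{w}
\le\frac{(q_i')^2}{q_i}+\frac{w''}{k}+E .
\end{equation}
Since $w''/k=-q_i''$, the right side equals $-q_i(\log q_i)''+E$. This is at
most $-q_i(\log F)''+E$, because $\log F-\log q_i=\log F_i$ is concave.
Dividing by $q_i=F/F_i$ gives \eqref{keyineq}.
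\end{proof}

\section{Proof of Theorem \ref{main}}\label{geo}

At any given point we use an orthonormal frame $e_1,\dots,e_n$ in which the
second fundamental form is $h_{ij}=\kappa_i\delta_{ij}$. We write
$h_{ijl}=\nabla_lh_{ij}$, $H_i=\nabla_iH$, and so on. The tensor $h_{ijl}$ is
symmetric by the Codazzi equations. We use Simons' identity and the standard
formulas for the support function:
\begin{gather}
H_{ii}=\Delta h_{ii}-H\kappa_i^2+|h|^2\kappa_i,\label{simons}\\
u_i=\kappa_i\ip{X}{e_i},\qquad
u_{ii}=\sum_lh_{iil}\ip{X}{e_l}+\kappa_i-u\kappa_i^2 .\label{supp}
\end{gather}
Since $|h|^2=H^2-2\sigma_2<H^2$, it suffices to bound $H$. Constants $C$ depend
only on the data in the theorem.

Write \eqref{eq} as $\log\sigma_k(h)=\Psi$, where $\psi=\log f$ and
$\Psi(X)=\psi(X,\nu(X))$. Let $Z=\sum_l Z_le_l$ be the gradient of $\psi$ in
the variable $\nu\in\mathbb S^n$. It is orthogonal to $\nu$, hence tangent to
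$M$. By the chain rule and the Codazzi equations,
\begin{equation}\label{chain}
\Psi_l=\kappa_lZ_l+O(1),\qquad \Psi_{ii}=\sum_lh_{iil}Z_l+O(1+|h|^2),
\end{equation}
with implied constants controlled by $\|\psi\|_{C^2}$. Define the elliptic
operator
\[
L=\sum_{i,j}a^{ij}\nabla_i\nabla_j-\nabla_Z,\qquad
a^{ij}=\frac{\partial\log\sigma_k}{\partial h_{ij}} .
\]
In our frame $a^{ij}=a_i\delta_{ij}$, where $a_i=F_i/F=1/q_i>0$, and
$\sum_ia_i\kappa_i=k$. By Cauchy--Schwarz and Lemma \ref{conc},
\begin{equation}\label{S}
S:=\sum_ia_i\kappa_i^2\ \ge\ \frac{H^2}{q_1+\dots+q_n}\ \ge\ \frac kn\,H\
\ge\ \frac H2 .
\end{equation}

\medskip\noindent\emph{Step 1: the support function.}
Differentiating the equation once gives $\sum_ia_ih_{iil}=\Psi_l$. So
\eqref{supp} and \eqref{chain} give
\begin{equation}\label{Lu}
Lu=\sum_l(\Psi_l-\kappa_lZ_l)\ip{X}{e_l}+k-uS\ \le\ C-u_0S .
\end{equation}

\medskip\noindent\emph{Step 2: the mean curvature.}
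The function $\sigma_k(h)$ is the sum of the principal $k\times k$ minors of
$h$. So at a diagonal $h$, its second derivative in a symmetric direction $B$
is $\sum_{j\ne l}F_{jl}(B_{jj}B_{ll}-B_{jl}^2)$. Applying $\Delta$ to the
equation therefore gives
\[
\sum_ia_i\Delta h_{ii}=\Delta\Psi+Q,\qquad
Q=-\sum_iD^2(\log F)(\xi^i,\xi^i)
+\sum_i\sum_{j\ne l}\frac{F_{jl}}{F}\,h_{jli}^2,
\]
where $\xi^i=(h_{11i},\dots,h_{nni})$. All terms of the last sum are
nonnegative. By the Codazzi equations, those with $i\in\{j,l\}$ add up to
\[
\sum_{j\ne l}\frac{F_{jl}}F\bigl(h_{jjl}^2+h_{llj}^2\bigr)
=2\sum_i\sum_{j\ne i}\frac{F_{ij}}F\,h_{jji}^2 .
\]
Apply Proposition \ref{key} with index $i$ and $\xi=\xi^i$, so that $H'=H_i$,
and sum over $i$. This gives
\[
Q\ge\frac1H\sum_ia_iH_i^2 .
\]
By \eqref{simons} we have $LH=\Delta\Psi-\nabla_ZH+Q-HS+k|h|^2$. By
\eqref{chain}, $\Delta\Psi-\nabla_ZH\ge-CH^2$ wherever $H\ge1$. At such points,
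therefore,
\begin{equation}\label{LH}
L\log H=\frac{LH}{H}-\frac1{H^2}\sum_ia_iH_i^2\ \ge\ -S-CH .
\end{equation}

\medskip\noindent\emph{Step 3: the maximum principle.}
Fix a constant $C$ for which \eqref{Lu} and \eqref{LH} both hold, and put
$N=(2C+3)/u_0$. Let $X_0$ be a maximum point of $\log H-Nu$. If $H(X_0)\ge1$,
then at $X_0$, by \eqref{S},
\[
0\ \ge\ L(\log H-Nu)\ \ge\ (2C+2)S-CH-CN\ \ge\ H-CN .
\]
Thus $H(X_0)\le\max(1,CN)$. Since $0<u\le R$, it follows that
$H\le\max(1,CN)\,e^{NR}$ on $M$. \qed

\section{Complements}\label{comp}

\subsection{The case $n=2$, $k=1$}\label{surf}
Here the equation is $H=f$, and Ren and Wang refer to the classical quasilinear
theory. For completeness we give a direct proof. We have
$L=f^{-1}\Delta-\nabla_Z$ and $S=|h|^2/f$, and Step 1 is unchanged. Since $H$
is bounded, it suffices to bound $b=|\kappa_1-\kappa_2|$.

Consider a point where $b=\kappa_1-\kappa_2\ge1$. There $|h|\le Cb$,
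$|\nabla H|\le Cb$ and $S\ge b^2/C$. Differentiating
$b^2=(h_{11}-h_{22})^2+4h_{12}^2$ gives
\[
b_i=h_{11i}-h_{22i},\qquad
\Delta b=\Delta h_{11}-\Delta h_{22}+\frac4b\,(h_{121}^2+h_{122}^2).
\]
By the Codazzi equations,
\[
4(h_{121}^2+h_{122}^2)=(H_2+b_2)^2+(H_1-b_1)^2\ge|\nabla b|^2-Cb\,|\nabla b| .
\]
By \eqref{simons}, \eqref{chain} and $H=e^\Psi$,
\[
\Delta h_{11}-\Delta h_{22}=H_{11}-H_{22}+(H^2-|h|^2)\,b
\ge f\,\nabla_Zb-Cb^2-|h|^2b .
\]
Hence $L\log b\ge-S-Cb-C|\nabla\log b|$.

Now take $N=2/u_0$, and suppose that $b\ge1$ at a maximum point of $be^{-Nu}$.
There $|\nabla\log b|=N|\nabla u|\le Cb$, so \eqref{Lu} gives
$0\ge L(\log b-Nu)\ge S-Cb$. Since $S\ge b^2/C$, this bounds $b$ at the maximum
point, and hence on $M$.

\subsection{Star-shapedness is not needed}
For a general closed hypersurface, a $C^1$ bound means that $M$ is bounded and
is, at a fixed scale, a graph of bounded slope. We need only the following
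consequence. There are $R,r,\theta>0$ such that $|X|\le R$ on $M$, and for each
$p\in M$ there is a unit vector $v_p$ with
\[
\ip{v_p}{\nu}\ge\theta\quad\text{on }M\cap B_r(p).
\]
\emph{Theorem \ref{main} and \S\ref{surf} remain true under this hypothesis in
place of \eqref{star}, with $C$ depending on $r$ and $\theta$ instead of $u_0$.}

Choose a maximal $r/2$-separated set $P\subset M$. Fix a smooth function
$\chi\ge0$, supported in $B_1$ and equal to $1$ on $B_{1/2}$. The vector field
$V(x)=\sum_{p\in P}\chi\bigl((x-p)/r\bigr)v_p$ satisfies
$\|V\|_{C^2}\le C(n,r)$, and $v:=\ip{V}{\nu}\ge\theta$ on $M$. In place of
\eqref{supp} we have
\[
v_i=\kappa_i\ip{V}{e_i}+O(1),\qquad
v_{ii}=\sum_lh_{iil}\ip{V}{e_l}-v\kappa_i^2+O(1+|\kappa_i|).
\]
As in Step 1, for a controlled constant $A$,
\[
Lv\le C-\theta S+C\sum_ia_i(1+|\kappa_i|)\le C-\frac\theta2S+A\sum_ia_i .
\]
Also $L(|X|^2/2)=\sum_ia_i-k\ip{X}{\nu}-\ip{Z}{X}\ge\sum_ia_i-C$. So
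$\tilde u=v-A|X|^2/2$ satisfies
\[
L\tilde u\le C-\frac\theta2S,\qquad |\tilde u|\le C,\qquad
|\nabla\tilde u|\le C(1+|h|).
\]
Step 3 and \S\ref{surf} use only these three properties of $u$. They therefore
apply with $\tilde u$ and $\theta/2$ in place of $u$ and $u_0$.

\subsection{The endpoint $n=2k$}
\emph{Proposition \ref{key}, and hence Theorem \ref{main}, also hold for
$n=2k\ge4$.} This recovers the full range of Yan's curvature estimate
\cite{Yan}.

Use the notation of Section \ref{alg}, and put $W=\frac{k-1}ks+\frac1kw$, so
that $H=q_i+W$. It suffices to show that $(W')^2/W\le E+w''/k$, since
Cauchy--Schwarz then gives the final bound in \eqref{cs}.

Euler's identity gives $\sum_j\kappa_j/d_j=k-1$. Differentiating it gives
$\sum_j\eta_j/d_j=0$. So, with $\mu=(k-1)/\sum_jd_j^{-1}$, formula \eqref{w}
gives
\[
kW'=\sum_j\frac{\bigl((k-1)d_j+\kappa_j\bigr)\xi_j+(\kappa_j-\mu)\eta_j}{d_j}.
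\]
By Cauchy--Schwarz and \eqref{w}, $2k^2(W')^2\le T\,(E+w''/k)$, where
\begin{align*}
T&=\sum_j\frac{\bigl((k-1)d_j+\kappa_j\bigr)^2+k(\kappa_j-\mu)^2}{d_j}\\
&=(k-1)^2\sum_jd_j+2(k-1)s+(k+1)w-k(k-1)\mu\\
&\le 2k^2W+(k-1)(s-w-k\mu).
\end{align*}
The last line uses $\sum_jd_j\le\frac{2k-1}{k-1}s$, from Lemma \ref{conc}. With
$\lambda=(\kappa|i)\in\R^{2k-1}$ we have
\[
s-w=\frac{k\,\sigma_k(\lambda)}{\sigma_{k-1}(\lambda)},\qquad
\mu=\frac{(k-1)\,\sigma_{k-1}(\lambda)}{(k+1)\,\sigma_{k-2}(\lambda)} .
\]
Newton's inequality on $\R^{2k-1}$ reads
$(k+1)\sigma_k\sigma_{k-2}\le(k-1)\sigma_{k-1}^2$, so $s-w\le k\mu$. Hence
$T\le2k^2W$, as required.

\smallskip
The range $n\le2k$ is sharp for \eqref{keyineq}. Take $\kappa_j=\xi_j=1$ for
$j\ne i$, and take $\xi_i=-(n-k)/k$ and $\kappa_i=\xi_i+\varepsilon$ with
$\varepsilon>0$. Then $\kappa\in\Gamma_k$, and $q_i\equiv\varepsilon$ along the
line $\kappa+t\xi$. Also $H'=n(k-1)/k$ and $H=H'+\varepsilon$. Multiplied by
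$q_i$, inequality \eqref{keyineq} becomes $(H')^2/H\le(k-1)(\varepsilon+2)$.
Letting $\varepsilon\to0$ forces $n\le2k$.

\subsection{Hypersurfaces with boundary}
If $M$ is compact with boundary, the point $X_0$ in Step 3 may lie on
$\partial M$. The same proof then gives
$\max_MH\le C\,(1+\max_{\partial M}H)$.

\end{document}
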